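# Singlet and triplet condensate fractions of a spin-orbit-coupled Fermi gas beyond mean field in three and two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the pair condensate of an attractive Fermi gas with spin-orbit coupling divides between singlet and triplet pairs, without the mean-field approximation. We prove that in a uniform gas the triplet fraction never exceeds the singlet one, at any interaction strength and temperature. In a finite sample, weak spin-orbit coupling lowers the singlet fraction on both sides of the BCS-BEC crossover, by an amount fixed by the pair size. At strong Rashba coupling the singlet fraction equals the total one times a universal number, $0.7196$ in three dimensions and $1/2$ in two, with an explicit error bound independent of volume and cutoff. We also show that the nodal point found numerically in mean-field theory is only approximate.

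## I. Introduction

The condensate fraction, defined by the largest eigenvalue of the two-body density matrix [1], has been measured along the crossover from the Bardeen-Cooper-Schrieffer (BCS) state to the Bose-Einstein condensate (BEC) of molecules [2]. With synthetic spin-orbit coupling [3], the condensed pairs acquire a triplet component.

Dell'Anna, Mazzarella and Salasnich [4] computed the singlet and triplet fractions in mean-field theory. They found that strong Rashba coupling raises the singlet fraction on the BCS side and lowers it on the BEC side. In between they reported a nodal point, where this fraction no longer depends on the Rashba velocity. They placed it at $y=1/(k_Fa_s)\approx0.2$ in three dimensions (3D) and at $\epsilon_B\approx\epsilon_F$ in two (2D). Further mean-field studies treated the total fraction [5,6] and mixed Rashba-Dresselhaus couplings [7]. Beyond mean field, the fractions have been computed with induced interactions [8] and by quantum Monte Carlo in 2D [9,10]. These results are approximate, or numerical at selected parameters.

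In this paper we prove three statements about the full many-body Hamiltonian.

1. The singlet amplitude bounds the triplet amplitude at every momentum. This is evident in the mean-field formulas [7], and related statements are known for phonon-mediated pairing in weak-coupling and Eliashberg theory [11]. We show that it is exact.
2. At weak spin-orbit coupling, condensate is transferred from the singlet to the triplet channel in proportion to the mean square pair size.
3. At strong spin-orbit coupling, the division between the channels is that of the two-body bound state, or rashbon [12]. This was known at mean-field level [13]. We prove it for the exact ground state, with an error bound that survives the thermodynamic and zero-range limits.

We then evaluate the last result in closed form in 3D and 2D and use it to settle the status of the nodal point.

## II. The model

We set $\hbar=m=1$ and regularize the contact interaction on a square or cubic lattice with spacing $b$ and $M$ sites:

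$$H=\hat h-U\sum_{\mathbf r}P_{\mathbf r}^\dagger P_{\mathbf r},\qquad P_{\mathbf r}^\dagger=c^\dagger_{\mathbf r\uparrow}c^\dagger_{\mathbf r\downarrow},\qquad U>0. \tag{1}$$

A hat denotes the second quantization of a one-body operator. For Rashba and Dresselhaus velocities $v_R$ and $v_D$,

$$h=\frac1{b^2}\sum_i\big[1-\cos b(k_i+A_i)\big]-v^2,\qquad \mathbf A=\big((v_D-v_R)\sigma_y,\ (v_D+v_R)\sigma_x,\ 0\big), \tag{2}$$

where $v^2=v_R^2+v_D^2$. The model of Ref. [4] is recovered for $b\to0$, with $U$ tuned to fix the scattering length $a_s$ in 3D or the binding energy $\epsilon_B$ in 2D.

Let $e_{\mathbf r\sigma}$ be the site orbitals and let $c^\dagger(u)$ create a fermion in the orbital $u$. Time reversal $T$ is antiunitary, with $Te_{\mathbf r\uparrow}=e_{\mathbf r\downarrow}$ and $Te_{\mathbf r\downarrow}=-e_{\mathbf r\uparrow}$. It commutes with $h$.

We describe pair wave functions by the real space $\mathcal J$ of Hermitian one-body operators that commute with $T$, with scalar product $(K,K')=\frac12\mathrm{Tr}\,KK'$. Each $K\in\mathcal J$ has Kramers pairs of eigenvectors $u_j,Tu_j$ with eigenvalues $K_j$. It defines the pair creation operator

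$$P^\dagger(K)=\frac12\sum_a c^\dagger(Ke_a)\,c^\dagger(Te_a)=\sum_{j=1}^M K_j\,c^\dagger(u_j)\,c^\dagger(Tu_j), \tag{3}$$

where $\{e_a\}$ is any orthonormal basis. The map $K\mapsto P^\dagger(K)|0\rangle$ is an isometry. Since $\dim\mathcal J=M(2M-1)$, the complex span of its image is the whole two-particle space. In the decomposition $K=s+\mathbf d\cdot\boldsymbol\sigma$, $s$ is the singlet part and $\mathbf d$ is the triplet part.

The two-body density matrix is

$$R(K,K')=\langle P^\dagger(K)P(K')\rangle .$$

Its largest eigenvalue is the condensate number $N_C\le N/2$ [1]. If $K$ is the normalized leading eigenvector, the total, singlet and triplet fractions are

$$f=2N_C/N,\qquad f_0=(s,s)\,f,\qquad f_1=f-f_0 . \tag{4}$$

This is the definition used in Monte Carlo work [9]. For a BCS state in a large volume, $f_0$ and $f_1$ are the quantities $2n_0/n$ and $2n_1/n$ of Ref. [4].

## III. Singlet dominance

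We use the positivity behind the absence of a sign problem [14], which extends Lieb's spin-reflection positivity [15]. For $N=2\nu$, let $\mathcal C$ be the closed convex cone generated by the determinants

$$c^\dagger(u_1)c^\dagger(Tu_1)\cdots c^\dagger(u_\nu)c^\dagger(Tu_\nu)|0\rangle . \tag{5}$$

This cone and its basic properties are due to Xu and Wei [16], who used them to prove uniqueness of ground states. We rederive what we need and apply it to $R$.

We show below that $\mathcal C$ contains a ground state, which can be taken translation invariant if $h$ is. If the ground level is degenerate, "the ground state" means such a state. If the leading eigenvalue of $R$ is degenerate, $K$ is chosen as in the following theorem.

**Theorem 1.** *Let $h$ be any Hermitian operator commuting with $T$. Consider the ground state with even $N$, or the grand-canonical state at any temperature and chemical potential. Then $R$ has a leading eigenvector $K\ge0$, and $f_1\le3f_0$. If $h$ is translation invariant, $K$ can be taken to have zero total momentum, and*

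$$|\mathbf d_{\mathbf k}|\le s_{\mathbf k}\ \text{ for all }\mathbf k,\qquad f_1\le f_0 . \tag{6}$$

*Proof.* We first show that

$$R(K,K')\ge0\quad\text{whenever }K,K'\ge0 . \tag{7}$$

A matrix that commutes with $T$ has a nonnegative determinant, because its complex eigenvalues come in conjugate pairs and its real ones have even multiplicity. With $z$ a standard Gaussian variable and $n_{\mathbf r}$ the site occupation,

$$e^{\tau UP_{\mathbf r}^\dagger P_{\mathbf r}}=\mathbb E_z\,e^{(\sqrt{\tau U}z+\tau U/2)(n_{\mathbf r}-1)} .$$

By the Trotter formula, $e^{-\beta(H-\mu N)}$ is therefore a limit of positive combinations of operators $\Gamma(B)$. Here $\Gamma(B)$ applies a matrix $B$ to every orbital, and $B$ commutes with $T$.

For the thermal state, put $\gamma=B(1+B)^{-1}$. Wick's theorem and $\gamma T=T\gamma$ give

$$\mathrm{Tr}\,\Gamma(B)\,c^\dagger(u)c^\dagger(Tu)c(Tu')c(u')=\det(1+B)\Big(|\langle u',\gamma u\rangle|^2+|\langle u',\gamma Tu\rangle|^2\Big)\ge0 .$$

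Singular $1+B$ is covered by continuity. Equation (7) follows from Eq. (3).

For the ground state we use three facts.

(a) Vectors in $\mathcal C$ have nonnegative overlaps. Indeed, the overlap of two states (5) is the determinant of a matrix that commutes with time reversal.

(b) $\Gamma(B)$ preserves $\mathcal C$, and so does $e^{-\beta H}$. The states (5) span the $N$-particle space, since the operators (3) span all pair creation operators. One of them therefore has a nonzero projection $\Psi$ on the ground level. Letting $\beta\to\infty$ shows that $\Psi\in\mathcal C$. If $h$ is translation invariant we average $\Psi$ over translations. The average is nonzero by (a).

(c) $c(Tu)c(u)$ maps $\mathcal C$ into the corresponding cone for $N-2$ particles. To see this, rewrite a state (5) in an orthonormal Kramers basis of its orbital space, with the first vector along the projection of $u$ on that space. This costs a positive factor. The operator then removes the first pair, with a nonnegative coefficient.

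By (a) and (c), $R(K,K')=\langle P(K)\Psi|P(K')\Psi\rangle\ge0$, which is Eq. (7).

Positive operators span $\mathcal J$, so $R$ is real and symmetric on $\mathcal J$ and has a leading eigenvector there. Split this eigenvector into positive and negative parts, $K=K_+-K_-$. The operator $|K|=K_++K_-$ has the same norm, and

$$R(|K|,|K|)-R(K,K)=4R(K_+,K_-)\ge0 . \tag{8}$$

Hence $|K|$ is also a leading eigenvector, and we may take $K\ge0$. Then, with $\sigma_0=1$, we have $s=\frac14\sum_{\mu=0}^3\sigma_\mu K\sigma_\mu\ge K/4$. This gives $(s,s)=(s,K)\ge1/4$, that is, $f_1\le3f_0$.

In the uniform case, the average of $K$ over translations has positive trace and is again a positive leading eigenvector. It consists of $2\times2$ blocks $s_{\mathbf k}+\mathbf d_{\mathbf k}\cdot\boldsymbol\sigma\ge0$, which proves Eq. (6). ∎

Thus the exact pair amplitude has the same sign in the two helicity bands. The constant in $f_1\le f_0$ is optimal, since Sec. VII shows that the two-body ground state in 2D approaches equality.

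## IV. Weak spin-orbit coupling

Consider Eq. (2) in a finite box with hard walls and an arbitrary spin-independent trap. Let $N$ be even, with $0<N<2M$, and keep $v_D/v_R$ fixed. We denote by $K_0(\mathbf r,\mathbf r')$ the condensate wave function at $v=0$. The symbol $\langle\cdot\rangle_0$ is the average with weight $K_0^2$, and $X,Y$ are the first two components of $\mathbf r-\mathbf r'$.

**Theorem 2.** *For every $U>0$, the ground state satisfies*

$$f(v)=f(0)+O(v^4),$$

$$f_0(v)=f(0)\Big[1-\big\langle(v_R-v_D)^2X^2+(v_R+v_D)^2Y^2\big\rangle_0\Big]+O(v^4). \tag{9}$$

*If $v_R=v_D$, then for all $v$*

$$f(v)=f(0),\qquad f_0(v)=f(0)\,\big\langle\cos^2(2v_RY)\big\rangle_0 . \tag{10}$$

*Proof.* We first check that $K_0$ is a nondegenerate singlet. At $v=0$, Lieb's theorem [15] states that the ground state is unique and has spin zero. Its proof shows that the state is $\sum\Omega_{\alpha\alpha'}|\alpha\rangle_\uparrow|\alpha'\rangle_\downarrow$ with $\Omega$ positive definite, where $\alpha,\alpha'$ run over site configurations.

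Pairs with zero spin projection are described by spinless site matrices. For the projectors on two spinless orbitals $u,u'$,

$$R=\big\|\Omega^{1/2}c^\dagger(u)c(u')\,\Omega^{1/2}\big\|^2_{\rm HS}>0 ,$$

because $c^\dagger(u)c(u')$ does not vanish on the space of $N/2$ spinless particles when $0<N/2<M$. By Eq. (8), every Hermitian leading eigenvector in this sector is semidefinite. Two orthogonal ones would give $R=0$, so there is only one. Its trace is nonzero, so it is not a triplet. Every spin multiplet has a member in this sector, so the leading eigenvalue of the full $R$ is simple. All quantities are therefore analytic in $v$ near zero.

We now rotate the spin at each site by $S(\mathbf r)=e^{-i\mathbf r\cdot\mathbf A}$, a transformation familiar from quantum dots [17]. The trap and the interaction are unchanged. The hopping matrix along a lattice vector $\mathbf b_i$ becomes

$$S^\dagger(\mathbf r)\,e^{ibA_i}\,S(\mathbf r+\mathbf b_i)=1+iv^2\,\mathbf a_i(\mathbf r)\cdot\boldsymbol\sigma+O(v^3),$$

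with real $\mathbf a_i$, because the product lies in SU(2) and its first-order terms cancel.

Up to a constant, the leading perturbation is thus of order $v^2$ and linear in the Pauli matrices. The correction that it induces in the singlet ground state has total spin one. It does not change the expectation of the spin scalar $P^\dagger(K_0)P(K_0)$ at this order, so $N_C$ has no $v^2$ term.

In the rotated frame the leading eigenvector is $K_0+O(v^2)$. In the original frame it is

$$K=S(\mathbf r)K_0S^\dagger(\mathbf r')+O(v^2)=K_0\big[1-i(\mathbf r-\mathbf r')\cdot\mathbf A\big]+O(v^2).$$

The squared norm of its triplet part is the average in Eq. (9), up to $O(v^3)$. A global spin rotation by $\pi$ about $z$ reverses $\mathbf A$, so all fractions are even in $v$. This proves Eq. (9).

For $v_R=v_D$, $S$ removes the coupling exactly, and $K=K_0\,e^{-2iv_RY\sigma_x}$. Its singlet part is $K_0\cos(2v_RY)$, which gives Eq. (10). ∎

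The first effect of spin-orbit coupling on the singlet fraction is therefore a suppression, on the BCS side too. This agrees with the initial dips of the curves in Ref. [4]. Equation (10) shows that equal couplings never enhance it, as those authors had observed numerically in mean field. The remainders in Eq. (9) may depend on the size of the sample.

## V. Strong spin-orbit coupling

Now let the boundaries be periodic, and let $h$ be any translation-invariant Hermitian operator commuting with $T$. The two-body bound state has energy $-E_b$ and wave function $\chi\in\mathcal J$, where

$$W=h+\frac{E_b}2>0,\qquad \chi=\frac1{2W},\qquad \frac1U=\frac1M\sum_{j=1}^M\chi_j . \tag{11}$$

The last equation has a unique root $E_b$ with $W>0$. Let $w$ be the singlet weight of the normalized $\chi$. With $\nu=N/2$, define

$$Z=\sum_j\chi_j^2,\qquad \kappa^2=\frac1{\max_j\chi_j},\qquad \delta=\frac{\nu}{\kappa^4Z}. \tag{12}$$

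Here $\kappa^2$ is the binding energy measured from the two-particle threshold. The parameter $\delta$ is the largest orbital occupation that $\nu$ independent bound pairs would produce. It vanishes at strong Rashba coupling.

**Theorem 3.** *For every even $N$, every volume and every lattice spacing, the ground state satisfies*

$$|f_0-wf|=|f_1-(1-w)f|\le3\sqrt{\delta f}. \tag{13}$$

*Proof.* Since $|f_0-wf|\le f\le\sqrt f$, we may assume $\delta\le1/9$. Put $\lambda=\sqrt\delta/(1-\delta)$. Let $\mathcal E$ be the ground-state energy of

$$H'=H+\nu E_b=\hat W-U\sum_{\mathbf r}P^\dagger_{\mathbf r}P_{\mathbf r}.$$

*Step 1: upper bound on the energy.* Dropping the attraction between pairs of nonzero total momentum gives $H'\le\hat W-(U/M)P^\dagger(1)P(1)$. Take the trial state $P^\dagger(\chi)^\nu|0\rangle$. Its amplitude on a set $I$ of $\nu$ occupied Kramers pairs is proportional to $\prod_{j\in I}\chi_j$. By Eq. (11), the bounding operator multiplies this amplitude by

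$$\sum_{j\in I}\frac1{\chi_j}\Big[1-\frac UM\sum_{i\notin I\setminus\{j\}}\chi_i\Big]=\frac UM\sum_{i\ne j\in I}\frac{\chi_i}{\chi_j}.$$

Let $Z_l$ be the elementary symmetric polynomial of degree $l$ in the variables $\chi_j^2$. The probability that $i,j\in I$ is at most $\chi_i^2\chi_j^2Z_{\nu-2}/Z_\nu$. As in composite-boson theory [18], for $l\le\nu$,

$$lZ_l=\sum_{|I|=l-1}\Big(\prod_{j\in I}\chi_j^2\Big)\Big(Z-\sum_{i\in I}\chi_i^2\Big)\ge(1-\delta)Z\,Z_{l-1}.$$

Using Eq. (11) again, together with $\sum_i\chi_i^3\le Z/\kappa^2$, we obtain

$$\mathcal E\le\frac{\nu^2\sum_i\chi_i^3}{(1-\delta)^2Z^2}\le\nu\kappa^2\lambda^2 . \tag{14}$$

*Step 2: a sum of squares.* For $\zeta\ge0$ put $W_\zeta=W+\zeta$ and $1/U_\zeta=\mathrm{Tr}\,W_\zeta^{-1}/(4M)$, so that $U_0=U$. For each $\mathbf r$, $\sigma$ and $t\ge0$ define

$$u=e^{-tW_\zeta}e_{\mathbf r\sigma},\qquad Q=c(W_\zeta u)-\frac U2\,c^\dagger(Tu)P_{\mathbf r}.$$

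We abbreviate $\sum_{\mathbf r\sigma}\int_0^\infty dt$ by $\sum\!\!\int$. Three identities hold:

$$\sum\!\!\int|u\rangle\langle u|=\frac1{2W_\zeta},\qquad \sum_\sigma\!\int\! dt\,\|u\|^2=\frac2{U_\zeta},\qquad \sum_\sigma\!\int\! dt\,c^\dagger(W_\zeta u)c^\dagger(Tu)=P^\dagger_{\mathbf r}.$$

The second uses translation invariance. In the third, the spin sum equals $-\frac d{dt}\big[c^\dagger(e^{-tW_\zeta}e_{\mathbf r\uparrow})\,c^\dagger(e^{-tW_\zeta}e_{\mathbf r\downarrow})\big]$.

Expanding $Q^\dagger Q$ and using $c(Tu)c^\dagger(Tu)\le\|u\|^2$ gives

$$0\le2\sum\!\!\int Q^\dagger Q\le H'+\zeta N-U^2\Big(\frac1U-\frac1{U_\zeta}\Big)\sum_{\mathbf r}P_{\mathbf r}^\dagger P_{\mathbf r}. \tag{15}$$

At $\zeta=0$ this implies $H\ge-\nu E_b$. The corresponding statement for point interactions without spin-orbit coupling is proved in Ref. [19].

We need two further consequences of Eq. (15) for the ground state $\Psi$. First, at $\zeta=0$,

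$$\sum\!\!\int\|Q\Psi\|^2\le\mathcal E/2 . \tag{16}$$

Second, take $\zeta=\lambda\kappa^2/2$. Then $W_\zeta\le(1+\lambda)W$, so

$$\frac1U-\frac1{U_\zeta}\ge\frac{2\zeta Z}{M(1+\lambda)} .$$

Equation (14) gives $\mathcal E+\zeta N\le2\zeta\nu(1+\lambda)$. Since $\|P_{\mathbf r}\Psi\|$ does not depend on $\mathbf r$, Eq. (15) yields

$$U\|P_{\mathbf r}\Psi\|\le(1+\lambda)\sqrt{\nu/Z}=(1+\lambda)\kappa^2\sqrt\delta . \tag{17}$$

*Step 3: pair states orthogonal to $\chi$.* From now on $\zeta=0$. Let $G\in\mathcal J$ be translation invariant, with $(G,G)=1$ and $(G,\chi)=0$. The anticommutation relations give

$$c(TGu)Q-\frac U2c^\dagger(Tu)c(TGu)P_{\mathbf r}=c(TGu)c(Wu)-\frac U2\langle u,Gu\rangle P_{\mathbf r}.$$

Apply $\sum\!\!\int$ to both sides. The last term drops out, because $\sum_\sigma\int dt\,\langle u,Gu\rangle=\mathrm{Tr}(G\chi)/M=0$. By the first identity of Step 2, the term $c(TGu)c(Wu)$ gives $\frac12\sum_ac(TGe_a)c(e_a)=P(G)$. Hence

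$$P(G)=\sum\!\!\int\Big[c(TGu)\,Q-\frac U2\,c^\dagger(Tu)\,c(TGu)\,P_{\mathbf r}\Big]. \tag{18}$$

For any unit vector $\Phi$ with $N-2$ particles,

$$\sum\!\!\int\|Gu\|^2=\mathrm{Tr}\,G^2\chi\le\frac2{\kappa^2},\qquad \sum\!\!\int\|c(Tu)\Phi\|^2=\langle\Phi|\hat\chi|\Phi\rangle\le\frac N{\kappa^2}.$$

Take the matrix element of Eq. (18) between $\Phi$ and $\Psi$. The bound $\|c(TGu)\|=\|Gu\|$, the Cauchy-Schwarz inequality and Eq. (16) give

$$|\langle\Phi|P(G)\Psi\rangle|\le\frac{\sqrt2}\kappa\Big[\sqrt{\frac{\mathcal E}2}+\frac{U\|P_{\mathbf r}\Psi\|}2\,\frac{\sqrt N}\kappa\Big].$$

Inserting Eqs. (14) and (17), we find

$$\|P(G)\Psi\|\le\sqrt\nu\,\big[\lambda+(1+\lambda)\sqrt\delta\,\big]=\sqrt{\nu\delta}\Big(1+\frac1{1-\sqrt\delta}\Big)\le3\sqrt{\nu\delta}. \tag{19}$$

*Step 4: the condensate.* By Theorem 1 we can write $K=\cos\vartheta\,\chi/\sqrt Z+\sin\vartheta\,G$, with $G$ as in Step 3 and $0\le\vartheta\le\pi/2$. Then

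$$N_C\sin\vartheta=R(K,G)\le\sqrt{N_C}\,\|P(G)\Psi\|,$$

so $\sqrt f\,\sin\vartheta\le3\sqrt\delta$. The expectations of a projector in two unit vectors at angle $\vartheta$ differ by at most $\sin\vartheta$. Applied to the singlet projector, this gives $|f_0-wf|\le f\sin\vartheta$, and Eq. (13) follows. ∎

To compare with Ref. [4] we also need a bound for the mean-field (MF) fractions. The zero-temperature gap and number equations are the stationarity conditions, at fixed $\sum_j\rho_j=\nu$, of

$$\mathcal E_{\rm MF}=\sum_j\frac{\rho_j}{\chi_j}-\frac UM\Big(\sum_j\phi_j\Big)^2=\sum_j\frac{\rho_j^2+(\phi_j-\Delta\chi_j)^2}{\chi_j}.$$

Here $\rho_j$ are the occupations, $\phi_j=\sqrt{\rho_j(1-\rho_j)}$ and $\Delta=(U/M)\sum_j\phi_j$. This functional is convex in $\rho$, because $(\sum_j\phi_j)^2$ is the infimum of $\sum_j\rho_j(1-\rho_j)/p_j$ over probability vectors $p$. The mean-field solution is therefore its minimum.

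For $\delta<1$, the choice $\rho_j=\nu\chi_j^2/Z$ and the inequality $\sqrt{1-\rho_j}\ge1-\rho_j$ give $\mathcal E_{\rm MF}\le2\nu\delta\kappa^2$. At the minimum, then,

$$\sum_j\rho_j^2+\sum_j(\phi_j-\Delta\chi_j)^2\le2\nu\delta .$$

The first sum equals $\nu(1-f^{\rm MF})$. The second is at least $\nu f^{\rm MF}\sin^2\vartheta$, where $\vartheta$ is now the angle between $\phi$ and $\chi$. As in Step 4,

$$1-f^{\rm MF}\le2\delta,\qquad |f_0^{\rm MF}-w|\le\sqrt{2\delta}+2\delta . \tag{20}$$

## VI. Three dimensions

We specialize to pure Rashba coupling, $v=v_R$, and take the infinite-volume and zero-range limits at fixed density. The two-body quantities $w$ and $\delta$ become convergent integrals. Equation (13) has no other dependence on volume or cutoff, so it holds for all limiting values of the exact fractions.

In the two helicity bands,

$$\chi_\pm=\frac1{(k_\perp\pm v)^2+q^2},\qquad q^2=\kappa^2+k_z^2,\qquad E_b=\kappa^2+v^2 .$$

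The singlet amplitude is $(\chi_++\chi_-)/2$, so

$$w=\frac12+\frac{\int\chi_+\chi_-}{\int(\chi_+^2+\chi_-^2)} .$$

The planar integrals are

$$\int_0^\infty\! k_\perp dk_\perp\,(\chi_+^2+\chi_-^2)=\frac1{q^2}+\frac v{q^3}\arctan\frac vq,\qquad \int_0^\infty\! k_\perp dk_\perp\,\chi_+\chi_-=\frac{\arctan(v/q)}{2vq}. \tag{21}$$

Write $q^{-1}\arctan(v/q)=\int_0^vdp/(q^2+p^2)$ and set $v=\kappa\sinh\eta$. Integration over $k_z$ turns the two expressions into $\pi\sqrt{E_b}/\kappa^2$ and $\pi\eta/(2v)$. Together with the known bound-state equation [12,20], which is the first relation below, this gives

$$\frac1{va_s}=\coth\eta-\eta,\qquad w=\frac12+\frac\eta{\sinh2\eta},\qquad \delta=\frac4{3\pi}\Big(\frac{v_F}v\Big)^3\sinh^2\!\eta\,\tanh\eta . \tag{22}$$

As a check, for $a_s>0$ and small $v$ we get $w\simeq1-v^2a_s^2/3$. This agrees with Eq. (9), since a free dimer has $\langle X^2+Y^2\rangle_0=a_s^2/3$.

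For $v\to\infty$ at fixed $y$, $\eta$ tends to the root $\eta_0\approx1.1997$ of $\eta_0\tanh\eta_0=1$, and $\delta\simeq0.81\,(v_F/v)^3$. Expanding Eq. (22) around $\eta_0$ and using Theorem 3, we obtain for the exact ground state

$$f_0=\Big[\frac{\eta_0^2}2+\frac{\eta_0^2-1}{2\eta_0}\,y\,\frac{v_F}v\Big]f+O\big((v_F/v)^{3/2}\big). \tag{23}$$

The two coefficients are $0.7196$ and $0.183$. The first is the singlet weight of the resonant rashbon [12].

Since $f\le1$, the exact singlet and triplet fractions are asymptotically at most $0.7196$ and $0.2804$, for every $y$. Strong Rashba coupling therefore suppresses the singlet fraction whenever the gas without spin-orbit coupling has $f>0.7196$. If the total fraction tends to one, as expected for a dilute gas of rashbons, it enhances the singlet fraction whenever that gas has $f<0.7196$.

In mean-field theory the total fraction does tend to one, by Eq. (20), and

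$$f_0^{\rm MF}=\frac{\eta_0^2}2+\frac{\eta_0^2-1}{2\eta_0}\,y\,\frac{v_F}v+O\big((v_F/v)^{3/2}\big). \tag{24}$$

This identifies the plateau near $0.7$ in Ref. [4] with $\eta_0^2/2$. It also shows that the singlet fraction is not independent of $v$ at $y\approx0.2$, or at any other $y\neq0$. Only at unitarity does the leading drift vanish. At $y=0.2$ the drift is about $0.04\,v_F/v$, small enough to look like a node over a limited range of $v$.

## VII. Two dimensions

In 2D we set $q=\kappa$ in Eq. (21) and write $v=\kappa\tan\theta$. With the bound-state equation of Ref. [6], which is the first relation below, we find

$$\ln\frac{v^2}{\epsilon_B\sin^2\theta}=2\theta\tan\theta,\qquad w=\frac12+\frac{\theta\cot\theta}{2(1+\theta\tan\theta)},\qquad \delta=\Big(\frac{v_F}v\Big)^2\frac{\tan^2\theta}{1+\theta\tan\theta}. \tag{25}$$

Let $\Lambda=\ln(v^2/\epsilon_B)$. For large $v$ we have $\tan\theta\simeq\Lambda/\pi$, and therefore

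$$w-\frac12\simeq\frac{\pi^2}{2\Lambda^2},\qquad \delta\simeq\frac{2\Lambda}{\pi^2}\Big(\frac{v_F}v\Big)^2 . \tag{26}$$

For two particles $f_0=w$, so the bound $f_1\le f_0$ cannot be improved. For the many-body ground state, Theorems 1 and 3 give

$$0\le f_0-f_1\le(2w-1)+6\sqrt\delta\ \longrightarrow\ 0\qquad(v\to\infty). \tag{27}$$

The exact singlet and triplet fractions thus become equal at every binding energy, and each is asymptotically at most $1/2$. The Monte Carlo data of Ref. [9] show the triplet part growing toward the singlet part with spin-orbit coupling. Equation (27) establishes the end point of this trend.

In mean-field theory, Eqs. (20) and (26) give

$$f_0^{\rm MF}=\frac12+\frac{\pi^2}{2\Lambda^2}\,[1+o(1)] . \tag{28}$$

Every curve approaches $1/2$ from above, so none becomes independent of $v$ and there is no nodal point. The approach is only logarithmic, which makes the curves look flat at moderate $v$.

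At $v=0$ the mean-field fraction is $\arctan(x)/x$, with $x=\sqrt{2\epsilon_F/\epsilon_B}$ [21]. It equals $1/2$ at $\epsilon_B\approx0.37\,\epsilon_F$. This value, rather than $\epsilon_B\approx\epsilon_F$, separates enhancement from suppression in the limit of strong Rashba coupling.

## VIII. Conclusions

We have obtained exact results for the singlet and triplet condensates of an attractive Fermi gas with spin-orbit coupling. Time-reversal symmetry makes the condensate wave function a positive operator, so at least half of the condensate of a uniform gas is singlet. Weak coupling moves condensate into the triplet channel in proportion to the mean square pair size. Strong Rashba coupling fixes the singlet part at $0.7196$ of the total in 3D and at $1/2$ in 2D, up to the error in Eq. (13). These two numbers replace the nodal point as the criterion for enhancement or suppression.

We have not proved a lower bound on the exact total fraction in the thermodynamic limit. The three theorems and the suppression criterion do not need one. The enhancement on the BCS side is proved here in mean-field theory, and beyond it only under the assumption that $f\to1$.
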